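\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\leftrightarrow}
\newcommand{\id}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Strict monotonicity and continuity of the Kert\'esz line\\ by induction on the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kert\'esz line marks the onset of percolation for the random-cluster model on $\Z^d$ in an external field. Hansen and Klausen showed that it is strictly monotone in each parameter, and hence continuous. We give a short proof of their theorem. It rests on one comparison between the cluster partitions of two random-cluster measures, proved by deleting or contracting an edge. The argument uses no differential inequalities, and it reaches the zero-field endpoint without coarse-graining or sharpness of the phase transition.
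\end{abstract}

\section{Introduction}

The random-cluster model \cite{Gri06} has an edge parameter $p$ and a cluster weight $q$. An external field $h$ is added by joining every site to an extra vertex, the ghost. Whether the lattice edges alone contain an infinite cluster then depends on all three parameters, and the border between the two behaviours is named after Kert\'esz \cite{Ker}. Ruiz and Wouts \cite{RW} gave bounds on its location. Camia, Jiang and Newman \cite{CJN} proved that the critical field is positive in several regimes, and conjectured that this holds for every $p$ below the zero-field critical point.

Strict inequalities between random-cluster critical points go back to Bezuidenhout, Grimmett and Kesten \cite{BGK} and to Grimmett \cite{Gri95}, who treated the dependence on $q$ at $h=0$. Hansen and Klausen \cite{HK} extended Grimmett's method to the Kert\'esz line. They couple the measure with a conditioned copy of itself in order to compare its derivatives in $p$, $q$ and $h$, and then follow the integral curves of a vector field. These comparisons are stated for $h>0$. Strict monotonicity also requires the critical field to stay positive all the way up to the zero-field critical point. Their lower bound \cite[Theorem 1.4]{HK} provides this by coarse-graining, with the sharpness theorem of \cite{DRT} as input.

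The obstacle to a direct comparison is that an edge whose endpoints are already connected is open with probability $p$, whatever $q$ and $h$ are. Such an edge, however, has no effect on which vertices are connected. We therefore compare only the partitions into clusters, and we grow the clusters one at a time. Every edge that matters then leads to a new vertex, and its odds of being open are an average over the unexplored edges. Each part of the theorem becomes a short estimate on this average.

\subsection*{Organisation of the paper and main results}

Let $p_c(q,h)$, $q_c(p,h)$ and $h_c(p,q)$ be the percolation thresholds in each parameter when the other two are fixed, and let $p_B=p_c(1,0)$ be the threshold of Bernoulli bond percolation. Definitions are given in Section \ref{sec:prelim}. We prove the following, which is \cite[Theorem 1.1]{HK}.

\begin{theorem}\label{thm:main}
Let $d\geq 2$, and let the parameters range over $p\in(p_B,1)$, $q>1$ and $h\geq0$. Then:
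\begin{enumerate}
\item[$i)$] $p_c(q,h)$ is strictly increasing in $q$ and strictly decreasing in $h$;
\item[$ii)$] $q_c(p,h)$ is strictly increasing in $p$ and in $h$;
\item[$iii)$] $h_c(p,q)$ is strictly decreasing in $p\in(p_B,p_c(q,0))$ and strictly increasing in $q\in(q_c(p,0),\infty)$.
\end{enumerate}
\end{theorem}

The restriction on $p$ removes only the degenerate range $p\le p_B$, where $q_c=1$ and $h_c=\infty$. The proof also gives continuity \cite[Corollary 1.2]{HK} and the positivity conjectured in \cite{CJN}.

\begin{corollary}\label{cor:main}
For $q>1$, the map $h\mapsto p_c(q,h)$ is a homeomorphism from $[0,\infty)$ onto $(p_B,p_c(q,0)]$, with inverse $p\mapsto h_c(p,q)$. In particular, $0<h_c(p,q)<\infty$ for $p_B<p<p_c(q,0)$.
\end{corollary}

In Section \ref{sec:prelim} we sum out the ghost. Section \ref{sec:dom} contains the comparison, and Section \ref{sec:strict} deduces the theorem from it. The only results we quote are Holley's criterion and the classical fact that $0<p_B<1$.

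Several ingredients have precedents. The cluster weights \eqref{eq:w} appear in \cite{RW}. The quantity \eqref{eq:rho} and the pointwise version of our condition \eqref{eq:hyp} are those of \cite[Theorem 4.1]{HK}. Isolated vertices are also the source of strictness in \cite{Gri95,HK}. For Bernoulli percolation, Vanneuville \cite{Van} replaced differential inequalities by an exploration and an induction on the edges, and Proposition \ref{prop:zero} is modelled on his use of the magnetisation. Deletion and contraction at a root are used by Wu and Yang \cite{WY} for a different random-cluster inequality. The step that we have not seen elsewhere is to apply the induction hypothesis to the odds of the next edge. This is what allows an averaged condition to replace the pointwise one.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The random-cluster model without the ghost}

For $p\in(0,1)$, $q>1$ and $h\geq0$, put
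\[
r=\frac{p}{1-p},\qquad s=\exp\Big(-\frac{q}{q-1}h\Big).
\]
Let $\Lambda_n=[-n,n]^d\cap\Z^d$ and let $E_n$ be its set of nearest-neighbour edges. The wired measure $\phi^1_{\Lambda_n}$ is the random-cluster measure with cluster weight $q$ in which the edges of $E_n$ have parameter $p$, each site is joined to the ghost by an edge of parameter $1-s$, and $\partial\Lambda_n$ is identified with the ghost.

Fix the lattice edges and sum over the ghost edges. A lattice cluster with $k$ vertices that avoids $\partial\Lambda_n$ has weight $qs^k$ if all its ghost edges are closed, and total weight $1-s^k$ otherwise. It thus contributes
\begin{equation}\label{eq:w}
w(k)=1+(q-1)s^k,
\end{equation}
while clusters meeting $\partial\Lambda_n$ contribute $1$. We set $s^\infty=0$, also when $s=1$, so that $w(\infty)=1$. We allow $q=1$ as well, with $w\equiv1$; this is Bernoulli percolation. The induction will run over the following family of measures.

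\begin{definition}
Let $F$ be a finite set of edges of $\Z^d$ and let $K\subseteq\Z^d$ be finite or infinite. For a set $\omega\subseteq F$ of open edges, let $\pi(\omega,K)$ be the partition of $\Z^d$ into the components of $\omega$, with all components that meet $K$ merged into one. We call its blocks \emph{clusters} and write $C_x$ for the cluster of $x$. Define a probability measure by
\[
\phi_{F,K}[\{\omega\}]\ \propto\ r^{|\omega|}\prod_{C}w(|C|),
\]
where $C$ runs over the clusters containing an endpoint of an edge of $F$. For a function $f$ of partitions, $\phi_{F,K}[f]$ denotes the expectation of $f(\pi(\omega,K))$. We call $f$ \emph{increasing} if merging blocks cannot decrease it.
\end{definition}

With $K_n=\Z^d\setminus\Lambda_{n-1}$, the law of the lattice edges under $\phi^1_{\Lambda_n}$ is $\phi_{E_n,K_n}$. Note that an edge with both endpoints in $K$ can be removed from $F$ without changing the law of the partition. Throughout, primed symbols refer to a second triple of parameters $(p',q',h')$.

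\subsection*{The cost of opening an edge}

Opening an edge $xy$ multiplies the weight of a configuration by $r\rho_{xy}$, where
\begin{equation}\label{eq:rho}
\rho_{xy}=\begin{cases}1& C_x=C_y,\\ \rho(|C_x|,|C_y|)& C_x\neq C_y,\end{cases}
\qquad\text{and}\qquad \rho(a,b)=\frac{w(a+b)}{w(a)w(b)}.
\end{equation}
For $q=1$ we have $\rho\equiv1$. For $q>1$, clearing denominators gives
\begin{equation}\label{eq:t}
1-\rho(a,b)=\frac{q-1}{q}\big(1-t(a)t(b)\big),\qquad\text{where}\quad t(k)=\frac{1-s^k}{1+(q-1)s^k}\in[0,1].
\end{equation}

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item[$i)$] The function $\rho_{xy}$ is increasing and takes values in $[1/q,1]$.
\item[$ii)$] If $1<q'\le q$, $h'\ge h$ and $(q',h')\ne(q,h)$, then $\rho'\ge\rho$ and
\[
\delta:=\inf_{1\le a\le\infty}\big(\rho'(a,1)-\rho(a,1)\big)>0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part $i)$ follows from \eqref{eq:t}, because $t(k)$ is non-decreasing in $k$. In $ii)$ we have $s'\le s$, hence $t'\ge t$ and $\rho'\ge\rho$. At $(a,1)$ the inequality is strict. Indeed, if $q'<q$, the factor $\frac{q-1}{q}$ in \eqref{eq:t} drops and the other factor is positive. If $h'>h$, then $t'(1)>t(1)$ and $t'(a)>0$. Finally, $\rho(a,1)\to 1/w(1)=\rho(\infty,1)$ as $a\to\infty$, and likewise for $\rho'$, so the infimum is attained.
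\end{proof}

Recall Holley's criterion (see \cite[Lemma 1.5]{DC17}). Let $\mu$ and $\nu$ be strictly positive probability measures on the subsets of a finite set $F$. If
\[
\frac{\mu[\{\omega\cup e\}]}{\mu[\{\omega\}]}\le\frac{\nu[\{\eta\cup e\}]}{\nu[\{\eta\}]}
\qquad\text{for all $e\in F$ and $\omega\subseteq\eta\subseteq F\setminus\{e\}$,}
\]
then $\nu$ stochastically dominates $\mu$. It gives the usual monotonicity in the domain and the boundary condition.

\begin{lemma}\label{lem:mon}
If $F\subseteq\tilde F$, $K\subseteq\tilde K$ and $f$ is increasing, then $\phi_{F,K}[f]\le\phi_{\tilde F,\tilde K}[f]$.
\end{lemma}
\begin{proof}
Condition $\phi_{\tilde F,\tilde K}$ on the edges of $\tilde F\setminus F$. By Holley's criterion and Lemma \ref{lem:rho}$\,i)$, the resulting measure on $F$ dominates $\phi_{F,K}$. The extra edges and the extra wiring can only merge clusters further.
\end{proof}

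\begin{lemma}\label{lem:iso}
If $y\notin K$, then
\[
\phi_{F,K}[C_y=\{y\}]\ge(1-p)^{2d}\qquad\text{and}\qquad \phi_{F,K}[C_y\ne\{y\}]\le\frac{(1-p)^{-2d}-1}{w(1)} .
\]
\end{lemma}
\begin{proof}
Start from a configuration in which $y$ is isolated, and open a non-empty set of edges at $y$ one by one. The first multiplies the weight by at most $r\rho(\infty,1)=r/w(1)$, and each of the others by at most $r$. Summing over the possible sets gives
\[
\phi_{F,K}[C_y\ne\{y\}]\le\frac{(1+r)^{2d}-1}{w(1)}\,\phi_{F,K}[C_y=\{y\}].
\]
Both claims follow, since $1+r=(1-p)^{-1}$ and $w(1)\ge1$.
\end{proof}

\subsection*{Definition of the Kert\'esz line}

Let $\theta(p,q,h)$ be the probability that $0$ lies in an infinite cluster of lattice edges under the wired limit $\lim_n\phi^1_{\Lambda_n}$. For $m\le n$, the probability $\phi^1_{\Lambda_n}[0\cc\partial\Lambda_m]$ of a connection by lattice edges is non-increasing in $m$ and, by Lemma \ref{lem:mon}, in $n$. The iterated limit is therefore equal to the diagonal one:
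\begin{equation}\label{eq:theta}
\theta(p,q,h)=\lim_{n\to\infty}\phi_{E_n,K_n}[\,|C_0|=\infty\,].
\end{equation}
The three thresholds are
\[
p_c(q,h)=\inf\{p\mid\theta>0\},\qquad q_c(p,h)=\inf\{q>1\mid\theta=0\},\qquad h_c(p,q)=\sup\{h\ge0\mid\theta=0\}.
\]
We write $r_c=p_c/(1-p_c)$ and $r_B=p_B/(1-p_B)$.

\section{Stochastic domination of the cluster partitions}\label{sec:dom}

In the hypothesis of the next proposition, both expectations are taken under the \emph{same} measure.

\begin{proposition}\label{prop:key}
Suppose that
\begin{equation}\label{eq:hyp}
r\,\phi_{F,K}[\rho_{xy}]\ \le\ r'\,\phi_{F,K}[\rho'_{xy}]\qquad\text{for all $F$, $K$, $x\in K$ and $y\notin K$.}
\end{equation}
Then $\phi_{F,K}[f]\le\phi'_{F,K}[f]$ for all $F$, $K$ and increasing $f$. In particular, $\theta(p,q,h)\le\theta(p',q',h')$.
\end{proposition}
\begin{proof}
We use induction on $|F|$, for all $K$ and $f$ at once. For $F=\emptyset$ the two sides are equal, so let $F\neq\emptyset$.

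We may assume that some edge of $F$ meets $K$. If none does, let $x$ be an endpoint of an edge of $F$. Replacing $K$ by $\{x\}$ changes neither of the two laws of $\omega$, and $\pi(\omega,K)$ is recovered from $\pi(\omega,\{x\})$ by merging the blocks that meet $K$. The composition of $f$ with this operation is again increasing, so it suffices to treat the pair $(F,\{x\})$.

Take, then, $e=xy\in F$ with $x\in K$. Put $D=F\setminus\{e\}$ and $\alpha=\phi_{F,K}[e\text{ is open}]$. Closing $e$ deletes it and opening $e$ adds $y$ to $K$, so
\begin{equation}\label{eq:dc}
\phi_{F,K}[f]=(1-\alpha)\,\phi_{D,K}[f]+\alpha\,\phi_{D,K\cup\{y\}}[f],
\end{equation}
and the same holds with primes. If $y\in K$, the induction hypothesis finishes the proof. If $y\notin K$, we use \eqref{eq:hyp} and then the induction hypothesis for the increasing function $\rho'_{xy}$:
\[
\frac{\alpha}{1-\alpha}=r\,\phi_{D,K}[\rho_{xy}]\le r'\,\phi_{D,K}[\rho'_{xy}]\le r'\,\phi'_{D,K}[\rho'_{xy}]=\frac{\alpha'}{1-\alpha'} .
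\]
Thus $\alpha\le\alpha'$. Since $\phi_{D,K}[f]\le\phi_{D,K\cup\{y\}}[f]$ by Lemma \ref{lem:mon}, replacing $\alpha$ by $\alpha'$ cannot decrease the right-hand side of \eqref{eq:dc}. The induction hypothesis for $f$ now gives
\[
\phi_{F,K}[f]\le(1-\alpha')\,\phi'_{D,K}[f]+\alpha'\,\phi'_{D,K\cup\{y\}}[f]=\phi'_{F,K}[f].
\]
The statement about $\theta$ follows from \eqref{eq:theta}.
\end{proof}

Two standard facts follow at once. Taking $(q',h')=(q,h)$ shows that $\theta$ is non-decreasing in $p$. Comparing with $q=1$ in both directions and using $1/q\le\rho_{xy}\le1$ gives $r_B\le r_c(q,h)\le q\,r_B$. In particular, $0<p_c(q,h)<1$.

\section{Strict monotonicity and continuity}\label{sec:strict}

We now verify \eqref{eq:hyp} in four situations. In each of them, $F$, $K$, $x\in K$ and $y\notin K$ are arbitrary.

\begin{proposition}\label{prop:strict}
If $1<q'\le q$, $h'\ge h$ and $(q',h')\neq(q,h)$, then $p_c(q',h')<p_c(q,h)$.
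\end{proposition}
\begin{proof}
By Lemma \ref{lem:rho}$\,ii)$, we have $\rho'_{xy}\ge\rho_{xy}+\delta\,\id_{\{C_y=\{y\}\}}$, where $\delta>0$ does not depend on $p$. Lemma \ref{lem:iso} and $\rho_{xy}\le1$ give
\[
\phi_{F,K}[\rho'_{xy}]\ge\big(1+\delta(1-p)^{2d}\big)\,\phi_{F,K}[\rho_{xy}].
\]
So \eqref{eq:hyp} holds with $r'=r/(1+\delta(1-p)^{2d})$, and $r_c(q',h')\le r'$ whenever $p>p_c(q,h)$. Let $p\downarrow p_c(q,h)$.
\end{proof}

\begin{proposition}\label{prop:cont}
The function $p_c(q,h)$ is continuous in $q>1$ for each $h\ge0$, and continuous in $h>0$ for each $q>1$. It tends to $p_B$ as $q\downarrow1$ and as $h\to\infty$.
\end{proposition}
\begin{proof}
Let $\varepsilon=\sup_k|\log w(k)-\log w'(k)|$. By \eqref{eq:rho}, $\rho_{xy}\le e^{3\varepsilon}\rho'_{xy}$, so \eqref{eq:hyp} holds with $r'=e^{3\varepsilon}r$. By symmetry,
\[
|\log r_c(q,h)-\log r_c(q',h')|\le3\varepsilon .
\]
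At points with $h>0$ we have $s<1$, so $w(k)$ is continuous in $(q,h)$ uniformly in $k$. On the line $h=0$ we have $\varepsilon=|\log q-\log q'|$. For the two limits, take $q'=1$, so that $\varepsilon\le(q-1)s\to0$.
\end{proof}

The convergence of $w$ is not uniform as $h\downarrow0$. In this case we use that a cluster avoiding $K$ sees free boundary conditions.

\begin{proposition}\label{prop:zero}
For each $q>1$, we have $p_c(q,h)\to p_c(q,0)$ as $h\downarrow0$.
\end{proposition}
\begin{proof}
Fix $p<p_c(q,0)$. By Proposition \ref{prop:strict}, it suffices to find $h>0$ with $\theta(p,q,h)=0$. Choose $\varepsilon>0$ such that $r':=(1+q\varepsilon)r<r_c(q,0)$, and let $(q',h')=(q,0)$.

In zero field, $t(|C_0|)$ is the indicator of $\{|C_0|=\infty\}$. By \eqref{eq:theta}, there is thus an $n$ such that $\phi_{E_n,K_n}[t(|C_0|)]<\varepsilon$ at the parameters $(p,q,0)$. This expectation is a finite sum and is continuous in $h$, so the inequality persists at $(p,q,h)$ for some $h>0$, which we now fix. For every finite set of edges $G$, Lemma \ref{lem:mon} gives
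\begin{equation}\label{eq:mag}
\phi_{G,\emptyset}[t(|C_0|)]\le\phi_{G\cup E_n,K_n}[t(|C_0|)]=\phi_{E_n,K_n}[t(|C_0|)]<\varepsilon .
\end{equation}
By translation, $\phi_{G,\emptyset}[t(|C_y|)]<\varepsilon$ for every $G$ and every vertex $y$.

If $y\notin C_x$, then $C_y$ is finite and $\rho'_{xy}=1/q$. Hence, by \eqref{eq:t},
\[
\rho_{xy}\le\rho'_{xy}+\id_{\{y\notin C_x\}}\,t(|C_y|).
\]
Condition $\phi_{F,K}$ on the set $C_x$, which contains $K$, and let $G$ consist of the edges of $F$ with no endpoint in $C_x$. The weights factorise, so the conditional law of the edges of $G$ is $\phi_{G,\emptyset}$. Using \eqref{eq:mag} and then $\rho'_{xy}\ge1/q$, we obtain
\[
\phi_{F,K}[\rho_{xy}]\le\phi_{F,K}[\rho'_{xy}]+\varepsilon\le(1+q\varepsilon)\,\phi_{F,K}[\rho'_{xy}].
\]
This is \eqref{eq:hyp}, and therefore $\theta(p,q,h)\le\theta(p',q,0)=0$.
\end{proof}

\begin{proposition}\label{prop:large}
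For each $h\ge0$, we have $p_c(q,h)\to1$ as $q\to\infty$.
\end{proposition}
\begin{proof}
Fix $p\in(0,1)$. If $y$ is isolated, then $\rho_{xy}\le1/w(1)$, and otherwise $\rho_{xy}\le1$. By Lemma \ref{lem:iso}, it follows that $\phi_{F,K}[\rho_{xy}]\le(1-p)^{-2d}/w(1)$. Thus \eqref{eq:hyp} holds with $q'=1$ and $r'=r(1-p)^{-2d}/w(1)$. As $q\to\infty$, we have $s\to e^{-h}$ and $w(1)\to\infty$. Eventually $r'<r_B$, and then $\theta(p,q,h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Part $i)$ is Proposition \ref{prop:strict}. Together with Propositions \ref{prop:cont}--\ref{prop:large}, it shows that
\[
p_c(\cdot,h):(1,\infty)\to(p_B,1)\qquad\text{and}\qquad p_c(q,\cdot):[0,\infty)\to(p_B,p_c(q,0)]
\]
are homeomorphisms, the first increasing and the second decreasing. Since $\theta=0$ for $p<p_c$ and $\theta>0$ for $p>p_c$, their inverses are $q_c(\cdot,h)$ and $h_c(\cdot,q)$. This proves the corollary and the two statements about monotonicity in $p$.

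Next, let $h_1<h_2$ and put $q=q_c(p,h_1)$. Then $p_c(q,h_2)<p_c(q,h_1)=p$, so $q_c(p,h_2)>q$.

Finally, let $q_c(p,0)<q_1<q_2$. Then $p_B<p<p_c(q_1,0)<p_c(q_2,0)$, so $h=h_c(p,q_1)$ satisfies $p_c(q_1,h)=p$. Hence $p_c(q_2,h)>p$, and $h_c(p,q_2)>h$.
\end{proof}

\section{Outlook}

The lattice entered the proof only through its bounded degree, its transitivity (after \eqref{eq:mag}) and the inequality $p_B<1$. Amenability played no role.

Proposition \ref{prop:zero} gives no rate of convergence as $h\downarrow 0$. In particular, we do not address the conjecture of \cite{HK} that $h_c(p,2)$ vanishes like $|p-p_c(2,0)|^{15/8}$ in the plane. It would be interesting to know whether a finer estimate of the averages in \eqref{eq:hyp} can detect this exponent.

\end{document}
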